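\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title[The Cluckers--Veys bounds for exponential sums]
{A short proof of the Cluckers--Veys bounds for $p$-adic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers and Veys bounded the exponential sums modulo $p^m$ of a polynomial in
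terms of log-canonical thresholds, uniformly in $p$ and in the residue class of
summation, for $m$ up to the relevant multiplicity plus two. We give a short
proof of their theorem. The sums are estimated by averaging over scalar
multiples, which requires only the classical bounds of Weil and Lang--Weil. The
thresholds are estimated by the volume of a single tube.
\end{abstract}

\maketitle

\section{Introduction and main results}

We reprove the main theorem of Cluckers and Veys \cite{CV}, which is the
evidence they gave for their extension of conjectures of Igusa and of Denef and
Sperber. We deduce it, in its global and its local form, from one estimate for
sums and one estimate for thresholds, both proved directly.

Throughout, $F\in\ZZ[x_1,\ldots,x_n]$ has degree $D\geq 1$, $p$ is a prime, and
$m\geq2$ is an integer. The sums in question are
$$
S(F,p,m):=p^{-mn}\sum_{x\in(\ZZ/p^m\ZZ)^n}\exp\Big(2\pi i\frac{F(x)}{p^m}\Big)
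$$
and, for $y\in\ZZ_p^n$,
$$
S_y(F,p,m):=p^{-mn}\sum_{\substack{x\in(\ZZ/p^m\ZZ)^n\\ x\equiv y\bmod p}}
\exp\Big(2\pi i\frac{F(x)}{p^m}\Big).
$$
The \emph{multiplicity} of a point $z$ is the order of vanishing of $F-F(z)$ at
$z$, so that the critical points of $F$ are the points of multiplicity at least
$2$. In characteristic zero, $c(z)$ denotes the log-canonical threshold of
$F-F(z)$ at $z$, see Section \ref{tools}.

\begin{defn}
Put
$$
a(F):=\min_{z\in\CC^n}c(z),\qquad a_{y,p}(F):=\min_{z\in y+p\ZZ_p^n}c(z).
$$
Write $r$ for the least multiplicity of a critical point in $\CC^n$, and
$r_{y,p}$ for the least multiplicity of a critical point $z\in y+p\ZZ_p^n$ with
$c(z)=a_{y,p}(F)$. If there is no such point, the value is $+\infty$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{CV}}]\label{main}
There is a constant $L_F$, depending only on $F$, such that for every prime $p$
and every $y\in\ZZ^n$,
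\begin{align}
|S(F,p,m)|&\leq L_F\,p^{-ma(F)} &&\text{if }2\leq m\leq r+2,\label{global}\\
|S_y(F,p,m)|&\leq L_F\,p^{-ma_{y,p}(F)} &&\text{if }2\leq m\leq r_{y,p}+2.\label{local}
\end{align}
\end{thm}

Our two estimates involve the same number $\delta$, which we now define.

\begin{defn}\label{type}
Let $K$ be a field over which $F$ is nonconstant, and let $z\in K^n$ have
multiplicity $\rho$. Expand
\begin{equation}\label{taylor}
F(z+x)=F(z)+g(x)+h(x)+(\text{terms of degree}\geq\rho+2),
\end{equation}
with forms $g\neq0$ and $h$ of degrees $\rho$ and $\rho+1$. Working over an
algebraic closure of $K$, put $\varepsilon=0$ if $g$ is squarefree,
$\varepsilon=2$ if $s^2\mid g$ and $s\mid h$ for some nonconstant form $s$, and
$\varepsilon=1$ otherwise. We call $\tau=(\rho,\varepsilon)$ the \emph{type} of
$z$. It is unchanged by extensions of $K$. For $m\leq\rho+2$, put
$$
j:=\max(m-\rho,0),\qquad e:=\min(j,\varepsilon),\qquad
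\delta(\tau,m):=j-\frac e2 .
$$
\end{defn}

\begin{prop}\label{threshold}
Let $Y\subset\CC^n$ be a locally closed complex submanifold of dimension $d$,
consisting of critical points of one type $\tau=(\rho,\varepsilon)$. Then, for
$z\in Y$ and $m\leq\rho+2$,
$$
m\,c(z)\leq n-d+\delta(\tau,m).
$$
\end{prop}

\begin{prop}\label{sum}
Let $p>D$, and let $z\in\ZZ_p^n$ be a critical point which has the same type
$\tau=(\rho,\varepsilon)$ as its reduction modulo $p$. Then, for
$2\leq m\leq\rho+2$,
$$
|S_z(F,p,m)|\leq C\,p^{-n-\delta(\tau,m)},
$$
where $C$ depends only on $n$ and $D$.
\end{prop}

The local bound will follow on taking $d=0$. For the global bound, a
$d$-dimensional family of critical points has $O(p^d)$ points modulo $p$, and
the term $-d$ compensates for them.

\subsection{Some context and notation}

The proof in \cite{CV} treats $m\leq r$, $m=r+1$ and $m=r+2$ in turn. It uses
Katz's cohomological bounds for singular exponential sums \cite{Katz},
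Musta\c{t}\u{a}'s description of thresholds by jet schemes \cite{MusJets}, a
theorem on transversal sections from \cite{DMST}, the Ax--Kochen principle, and
Igusa's bounds for fixed $p$. Bounds for all $m\geq2$, with an extra factor
$m^{n-1}$, were conjectured in \cite{CV}. They were proved by Chambille and
Nguyen \cite{CN} for thresholds at most $1/2$, and in general by Cluckers,
Musta\c{t}\u{a} and Nguyen \cite{CMN}, using Denef's formula for local zeta
functions and the minimal model program. See \cite{Ng} for recent work on
exponents beyond the threshold. We use none of these results, and we do not
address larger $m$.

We owe to \cite{CV} the expansion of the sums at critical points and the
divisibility conditions in Definition \ref{type}. The inequalities in
Proposition \ref{threshold} are essentially those of
\cite[Lemma 1.5 and Proposition 1.7]{CV}, and it is their proof that differs.
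Our tube is an archimedean counterpart of the cylinders of arcs used there, and
Fubini's theorem, a standard way to pass to a general slice, replaces
\cite{DMST}. Averaging over scalar multiples is a classical device. A related
action of roots of unity is used in \cite{CN}, together with the bounds of Weil
and Lang--Weil. That points of a fixed scheme lift from $\FF_p$ to $\ZZ_p$ for
almost all $p$ goes back to Greenleaf \cite{Gr} and to Ax and Kochen.

We write $\psi$ for the standard character of $\QQ_p/\ZZ_p$, and
$\psi_p(a)=\exp(2\pi ia/p)$ for $a\in\FF_p$. A bar denotes reduction modulo
$p$, and $\Av_\lambda$ is the average over $\lambda\in\FF_p^\times$. The Haar
measure $|dx|$ gives $\ZZ_p^n$ volume $1$. The notation $A\ll B$ means that
$|A|$ is at most a constant times $B$.

\section{Proofs of the main results}

\subsection{Three classical facts}\label{tools}

The first is the analytic definition of the threshold, which agrees with the
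definition by divisors \cite[Theorem 1.2]{MusNotes}. For $z\in\CC^n$,
\begin{equation}\label{lct}
c(z)=\sup\{\sigma>0\mid |F-F(z)|^{-2\sigma}\text{ is integrable near }z\}.
\end{equation}
The function $c$ takes finitely many values, all in $(0,1]$, and equals $1$ at
noncritical points. We regard points of $\QQ_p^n$ as complex points through an
isomorphism $\QQ_p^{\rm alg}\cong\CC$. This preserves thresholds and types.

The second is Weil's bound \cite{Weil}: if $P\in\FF_p[\lambda]$ has degree $k$
with $1\leq k<p$, then
$|\sum_{\lambda\in\FF_p}\psi_p(P(\lambda))|\leq(k-1)p^{1/2}$. Thus
\begin{equation}\label{weil}
\Av_\lambda\psi_p(P(\lambda))\ll p^{-1/2}\qquad\text{if }1\leq\deg P\leq D<p .
\end{equation}

The third consists of the Lang--Weil estimates
\cite[Lemma 1 and Theorem 1]{LW}. A closed subset of $\AA^n_{\FF_p}$ of
dimension at most $k$ has $O(p^k)$ rational points, and an absolutely
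irreducible hypersurface has $p^{n-1}+O(p^{n-3/2})$ of them. The constants
depend only on $n$ and on the number and the degrees of the equations.

\begin{proof}[Proof of Proposition \ref{threshold}]
We may assume that $Y$ is connected. Then $F$ is constant on $Y$, so $d<n$.
Let $H$ be a linear complement of the tangent space of $Y$ at $z$. The map
$Y\times H\to\CC^n$, $(w,u)\mapsto w+u$, is biholomorphic near $(z,0)$. Fix
$0<\sigma<c(z)$. By (\ref{lct}) and Fubini's theorem, there is $w\in Y$ such
that, for $f(u):=F(w+u)-F(w)$, the function $|f|^{-2\sigma}$ is integrable on a
neighbourhood of $0$ in $H$.

Let $g,h$ be the forms (\ref{taylor}) at $w$, let $B$ be the unit ball of $H$,
and let $t>0$ be small. In this proof the implied constants are independent of
$t$. If $e=0$, put $T_t:=B$. If $e\geq1$, choose a nonconstant form $s$ with
$s^2\mid g$, and also $s\mid h$ if $e=2$, and put
$$
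T_t:=\{u\in B\mid |s(u)|\leq t^{e/2}\}.
$$
We have $\vol(T_t)\gg t^e$. Indeed, either $T_t=B$, or $s$ defines a complex
hypersurface of $H$ through $0$, and $T_t$ contains a tube of radius
$\gg t^{e/2}$ around a fixed smooth piece of it. For $u\in T_t$,
$$
f(tu)=t^\rho g(u)+t^{\rho+1}h(u)+O(t^{\rho+2})\ll t^{\rho+e}.
$$
As $H$ has real dimension $2(n-d)$, it follows that
$$
1\gg\int_{tT_t}|f|^{-2\sigma}\gg t^{2(n-d)+e-2\sigma(\rho+e)}.
$$
Letting $t\to0$ and then $\sigma\to c(z)$ gives $(\rho+e)c(z)\leq n-d+e/2$.
Since $m\leq\rho+j$ and $c(z)\leq1$, we conclude that
\[
m\,c(z)\leq(\rho+e)c(z)+(j-e)\leq n-d+j-e/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Let $g,h$ be the forms (\ref{taylor}) at $z$. Since $\bar z$ also has
multiplicity $\rho$, its forms are $\bar g\neq0$ and $\bar h$. Substituting
$x=z+pu$ and using $m\leq\rho+2$, we get
$$
|S_z(F,p,m)|=p^{-n}|I|,\qquad
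I:=\int_{\ZZ_p^n}\psi\Big(\frac{g(u)+ph(u)}{p^j}\Big)|du|.
$$
We must show that $I\ll p^{-j+e/2}$. For $j=0$ this is trivial.

\smallskip
Let $j=1$. For $a\in\FF_p$, write $p^{n-1}+R(a)$ for the number of solutions
of $\bar g=a$ in $\FF_p^n$. By homogeneity, $R(a\lambda^\rho)=R(a)$ for
$\lambda\in\FF_p^\times$. Hence, by (\ref{weil}),
\begin{align*}
p^nI=\sum_aR(a)\psi_p(a)&=\sum_aR(a)\Av_\lambda\psi_p(a\lambda^\rho)\\
&\ll|R(0)|+p^{1/2}\max_{a\neq0}|R(a)|.
\end{align*}
We always have $R(a)\ll p^{n-1}$, so $I\ll p^{-1/2}$. If $\varepsilon=0$ and
$a\neq0$, then $ax_0^\rho-\bar g(x)$ is absolutely irreducible, by Eisenstein's
criterion at any prime factor of $\bar g$ over $\FF_p^{\rm alg}$. So is its
dehomogenization $a-\bar g$. Then $R(a)\ll p^{n-3/2}$ by Lang--Weil, and
$I\ll p^{-1}$.

\smallskip
Let $j=2$. Put $G:=g+ph$, and define cones in $\AA^n_{\FF_p}$ by
$$
X:=\{\grad\bar g=0\},\qquad X_0:=X\cap\{\bar h=0\}.
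$$
By Euler's identity and $p>\rho$, the form $\bar g$ vanishes on $X$. For
$u,w\in\ZZ_p^n$ we have
$$
G(u+pw)\equiv G(u)+p\,w\cdot\grad g(u)\bmod p^2 .
$$
So the residue class of $u$ contributes zero to $I$ unless $v:=\bar u$ lies in
$X$. In that case $p$ divides $g(u)$, and $\phi(v):=\overline{G(u)/p}$ depends
only on $v$. By homogeneity,
$$
\phi(\lambda v)=\overline{g(u)/p}\;\lambda^\rho+\bar h(v)\,\lambda^{\rho+1}
\qquad(\lambda\in\FF_p^\times).
$$
For $v\notin X_0$ this polynomial in $\lambda$ has degree $\rho+1\leq D$.
Hence, by (\ref{weil}),
\begin{equation}\label{cones}
p^nI=\sum_{v\in X(\FF_p)}\Av_\lambda\psi_p(\phi(\lambda v))
\ll\#X_0(\FF_p)+p^{-1/2}\,\#X(\FF_p).
\end{equation}
Both cones have codimension at least $1$, since $\bar g\neq0$. If $X$ contains
a hypersurface $\{s=0\}$, with $s$ irreducible over $\FF_p^{\rm alg}$, then $s$
divides $\bar g$ and all its partial derivatives, so $s^2\mid\bar g$. If $X_0$
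contains it, then also $s\mid\bar h$. Thus $X_0$ has codimension at least $2$
when $\varepsilon\leq1$, and so does $X$ when $\varepsilon=0$. Now
(\ref{cones}) gives $I\ll p^{-2}$, $p^{-3/2}$, $p^{-1}$ for
$\varepsilon=0,1,2$ respectively, as required.
\end{proof}

\begin{remark}
The value of $g(u)/p$ plays no role in (\ref{cones}). We therefore never need
to lift singular points of $\bar g$ to singular points of $g$.
\end{remark}

To deduce the theorem we need two routine lemmas.

\begin{lem}\label{vanish}
Let $k\geq0$, and suppose that $\grad F(x)\not\equiv0\bmod p^{k+1}$ for all
$x\in y+p\ZZ_p^n$. Then $S_y(F,p,m)=0$ for $m\geq2k+2$.
\end{lem}

\begin{proof}
Put $\ell:=m-k-1$, so that $\ell\geq1$ and $2\ell\geq m$. For
$x\in y+p\ZZ_p^n$ and $w\in\ZZ_p^n$,
$$
\psi\Big(\frac{F(x+p^\ell w)}{p^m}\Big)=
\psi\Big(\frac{F(x)}{p^m}\Big)\,\psi\Big(\frac{w\cdot\grad F(x)}{p^{k+1}}\Big).
$$
The last factor is a nontrivial character in $w$, so every coset of
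$p^\ell\ZZ_p^n$ contributes zero.
\end{proof}

\begin{lem}\label{strata}
There are an integer $M\geq D$ and finitely many integral locally closed
subschemes $Y_i\subset\AA^n_\ZZ$, smooth over $\ZZ$, such that all points of
$Y_i$ have the same type $\tau_i=(\rho_i,\varepsilon_i)$, and such that
$\FF_p^n=\bigsqcup_iY_i(\FF_p)$ for all $p>M$.
\end{lem}

\begin{proof}
Remove from $\operatorname{Spec}\ZZ$ the finitely many primes modulo which $F$
is constant. There are finitely many types. The locus of each is constructible
by Chevalley's theorem, since it is described by the vanishing or not of Taylor
coefficients, and by the solvability or not of $g=s^2g_1$ and $h=sh_1$ in forms
$s,g_1,h_1$ of bounded degree. Partition these loci into integral locally
closed subschemes. Such a subscheme either lies over a single prime, and we
discard it, or has a dense open subscheme which is smooth over $\ZZ$. We
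conclude by noetherian induction, taking $M$ larger than $D$ and than the
finitely many primes involved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $c\leq1$, with equality at noncritical points. So if $y+p\ZZ_p^n$
contains a critical point, then $a_{y,p}(F)$ is attained at a critical point,
and $r_{y,p}\leq D$.

Suppose first that $p>M$, and let $\bar y\in Y_i(\FF_p)$. If $\rho_i=1$, then
$S_y(F,p,m)=0$ for all $m\geq2$, by Lemma \ref{vanish} with $k=0$. Let
$\rho_i\geq2$. Since $Y_i$ is smooth, Hensel's lemma lifts $\bar y$ to a point
$z\in Y_i(\ZZ_p)$. This is a critical point, and both $z$ and $\bar z$ have
type $\tau_i$. By Proposition \ref{sum},
\begin{equation}\label{class}
S_y(F,p,m)=S_z(F,p,m)\ll p^{-n-\delta(\tau_i,m)}
\qquad(2\leq m\leq\rho_i+2).
\end{equation}

For (\ref{local}), note that $r_{y,p}$ is finite, hence is the multiplicity of
some point above $\bar y$. Multiplicity cannot drop under reduction, so
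$r_{y,p}\leq\rho_i$ and (\ref{class}) applies. Proposition \ref{threshold} for
$Y=\{z\}$ gives
$$
m\,a_{y,p}(F)\leq m\,c(z)\leq n+\delta(\tau_i,m),
$$
and (\ref{local}) follows.

For (\ref{global}), let $d_i$ be the relative dimension of $Y_i$ over $\ZZ$, so
that $\#Y_i(\FF_p)\ll p^{d_i}$. If $\rho_i\geq2$, then $Y_i(\CC)$ is a nonempty
manifold of dimension $d_i$, consisting of critical points of type $\tau_i$. In
particular $r\leq\rho_i$. Summing (\ref{class}) over the residue classes and
applying Proposition \ref{threshold} to each such $Y_i(\CC)$, we obtain
$$
S(F,p,m)\ll\sum_{i:\ \rho_i\geq2}p^{d_i-n-\delta(\tau_i,m)}\ll p^{-ma(F)}.
$$

There remain the primes $p\leq M$, which give only finitely many balls
$y+p\ZZ_p^n$. By compactness and Lemma \ref{vanish}, there is $m_0\geq D+2$
such that $S_y(F,p,m)=0$ for all $m>m_0$ and all those balls which contain no
critical point. If $m>m_0$, the condition on $m$ in (\ref{global}), resp.\
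(\ref{local}), forces $r=+\infty$, resp.\ $r_{y,p}=+\infty$. Then $\ZZ_p^n$,
resp.\ $y+p\ZZ_p^n$, contains no critical point, and the sum is zero. If
$m\leq m_0$, both bounds hold as soon as $L_F\geq M^{m_0}$, because the sums
have modulus at most $1$ and the thresholds are at most $1$.
\end{proof}

\subsection{Finite field extensions}

Let $F$ now have coefficients in $\mathcal O[1/N]$, where $\mathcal O$ is the
ring of integers of a number field. Lemma \ref{strata} holds over
$\mathcal O[1/N]$ with the same proof, and the bounds of Weil and Lang--Weil
hold over every $\FF_q$ of characteristic greater than $D$, for every
nontrivial additive character. So the argument applies to local fields over
$\mathcal O[1/N]$ of characteristic zero and of large residue characteristic.
One replaces $p$ by a uniformizer in the Taylor expansions, and by the
cardinality $q$ of the residue field in the estimates.

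\end{document}
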